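\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assum}{Assumption}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem{algo}{Algorithm}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\col}{col}
\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathcal V}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}

\title{\bf A Dynamic Taxonomy and Exact Estimation of Breakpoints in High-Dimensional Factor Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which structural breaks in a large dynamic factor model can be dated exactly. Existing theory gives exact dates for singular changes in the loadings, but only bounded errors for rotational changes. We show that this division reflects the information in the data only when there are as many shocks as factors. With fewer shocks, almost every rotation of the loadings and almost every change in the factor dynamics can be dated exactly. For Gaussian state-space factors with minimum-phase dynamics, exact dating is possible if and only if one rank inequality holds for the pseudo-factors stacked with their lags. We construct an estimator that finds the breaks satisfying this inequality without estimating the dynamics. It tolerates non-Gaussian shocks, changing volatility, regimes of bounded length and a growing number of breaks. In the standard VAR(1) factor model, no estimator is exact on a larger set of breaks. For changes in the factor VAR, we also identify the critical break size, $N^{-1/2}$, and the critical number of breaks, $N^{d/2}$, where $d$ is a rank excess. Both exponents are sharp.
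\end{abstract}

\noindent{\it Keywords:} Point-consistency, Primitive shocks, Rotational change, Singular VAR, Lower bound.

\section{Introduction}

To attribute a structural change to a policy decision or a crisis, one needs its date. In a single time series, a longer sample usually leaves an error of a few periods. A large panel can do better, because each period is observed through many series. The estimated date may then equal the true date with probability approaching one, a property called point-consistency. A basic question for large factor models is which breaks have this property.

Duan, Bai and Han (2025, hereafter DBH) divide loading breaks into singular changes, which move the loading space, and rotational changes, which do not. Their quasi-maximum likelihood (QML) estimator is point-consistent for the first type and has an $O_p(1)$ error for the second. They assume a fixed number of breaks, regimes of length proportional to $T$, and $N$ proportional to $T$. A rotational change looks like a change in the covariance of a low-dimensional vector, so it is natural to expect that no method can date it exactly.

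This expectation is false in the models commonly used in structural macroeconomics. There the $r$ static factors are driven by $q<r$ shocks (Bai and Ng, 2007; Forni et al., 2009). Avarucci et al.\ (2026), for example, find only two shocks in the FRED-QD panel. When $q<r$, current and lagged factors satisfy exact linear identities. The cross section measures the factors with vanishing error, so the failure of an identity is visible in a single period.

We make three contributions. First, we give a necessary and sufficient condition for exact dating: the rank inequality of DBH must hold after the pseudo-factors have been stacked with their lags (Theorem~\ref{t:iff}). When it fails, exact dating is impossible even with observed factors and known coefficients. When $q<r$, it holds for almost every rotation, for every rescaling of the loadings, and for almost every change in the transition matrix (Proposition~\ref{p:cases}).

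Second, we construct an estimator that recovers the number, types and dates of these breaks (Theorem~\ref{t:main}). Regimes may have bounded length, and the ratio $N/T$ need not converge. In exceptional cases the estimator reports the date with a fixed delay. In the VAR(1) model with a constant number of shocks, we show that no estimator can eliminate an exception without failing elsewhere (Theorem~\ref{t:max}).

Third, we find the limits of exact dating (Theorem~\ref{t:sharp}). The amount $d$ by which the rank inequality holds determines how many breaks can be dated at once, namely $N^{d/2}$ up to arbitrarily small powers of $N$. We prove this for changes in the factor VAR and for singular changes with independent factors. If $N\asymp T$ and $d\ge3$, a number of breaks proportional to $T$ can be dated without a single error. Changes in VAR coefficients can be dated exactly down to size $N^{-1/2}$, in the same sense.

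\medskip\noindent{\bf Links to the literature.}
Point-consistency for loading breaks is studied by Ma and Su (2018), Bai, Han and Shi (2020), and Duan, Bai and Han (2023, 2025). To our knowledge, no such result covers a rescaling of the loadings or a change confined to the factor dynamics. Barigozzi, Cho and Fryzlewicz (2018), Baltagi, Kao and Wang (2021) and Cho et al.\ (2024) allow broad classes of second-moment changes and obtain error bounds that do not vanish. Recent work gives consistency of the break fraction under very weak conditions (Gurdogan and Menz, 2026) and rates for a method based on lagged canonical correlations (Jia, Hu and Gao, 2026). Larsen (2026) extends the theory of Qu and Perron (2007) to state-space models with a fixed number of series and nonsingular prediction errors. There the dating error is $O_p(1)$ for fixed breaks and $O_p(\vartheta^{-2})$ for breaks of shrinking size $\vartheta$.

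The idea of monitoring exact identities comes from control engineering. It underlies the parity relations of Chow and Willsky (1984) and the switching-time estimator of Hakem, Cocquempot and Pekpe (2016). Vidal, Chiuso and Soatto (2002) and Elhamifar, Petreczky and Vidal (2009) give rank conditions for the observability of jump linear systems. We also use the description of a system by its set of trajectories, due to Willems (1986). What is new here is the statistical classification with latent shocks, the recovery theorem for approximate factor models, and the matching lower bounds.

\medskip\noindent{\bf Plan of the Paper.}
Section 2 gives the model and the estimator, Section 3 the taxonomy, and Section 4 the theorems. Section 5 concludes. Appendix A proves the propositions and theorems, and Appendix B contains the lemmas.

\medskip\noindent{\bf Notation.}
We write $\|A\|$ for the spectral norm, $s_i(A)$ for the $i$-th largest singular value and $\col A$ for the column space. Positive constants $c,C$ may change between occurrences. They do not depend on $N$, $T$ or the breaks. Two laws are \emph{equivalent} if they have the same null sets.

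\section{Model and estimator}

\subsection{Model}

Let $0=k_0<k_1<\dots<k_m<k_{m+1}=T$. In regime $j$, that is, for $k_{j-1}<t\le k_j$,
\begin{equation}\label{model}
x_t=\Lambda g_t+e_t,\qquad g_t=B_jf_t,\qquad f_t=A_jf_{t-1}+D_ju_t .
\end{equation}
Only $x_t\in\R^N$ is observed. The first two equations are those of DBH: $\Lambda$ is $N\times r$, the loadings in regime $j$ are $\Lambda B_j$, and $g_t$ is the vector of pseudo-factors. The third equation describes a state $f_t\in\R^n$ driven by shocks $u_t\in\R^n$. The $r\times n$ matrix $B_j$ and the $n\times n$ matrix $D_j$ may be rank deficient. This covers VAR and VARMA factors. Any of $A_j,B_j,D_j$ may change at a break.

Define
\[
\Psi_j(z)=B_j(I-A_jz)^{-1}D_j,\qquad r_j=\rank B_j,\qquad q_j=\rank\Psi_j\le r_j,
\]
where the last rank is over the field of rational functions. These are the numbers of effective factors and effective shocks. Throughout, each regime is \emph{controllable}:
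\[
\rank[D_j,A_jD_j,\dots,A_j^{n-1}D_j]=n .
\]
Thus shocks can move the state from any value to any other in $n$ periods. In particular, $[A_j,D_j]$ has full row rank.

\subsection{Estimator}

Write $X=G\Lambda'+E$ for the $T\times N$ data matrix. Let $\hat G=(\hat g_1,\dots,\hat g_T)'$ be $\sqrt T$ times the first $r$ orthonormal eigenvectors of $XX'$. We treat $r$ as known. Substituting a consistent estimate, as in Bai and Ng (2002), adds $P(\hat r\ne r)$ to the error bounds.

Choose a maximal lag $L$, a block length $h$ and a threshold $\tau$. For $0\le\ell\le L$ put
\[
Z_t^{(\ell)}=(g_t',\dots,g_{t-\ell}')',\qquad \hat Z_t^{(\ell)}=(\hat g_t',\dots,\hat g_{t-\ell}')'.
\]
Let $\hat r_\ell(s,t)$ count the singular values of $[\hat Z_{s+1}^{(\ell)},\dots,\hat Z_t^{(\ell)}]$ that exceed $\tau$.

\begin{algo}\label{alg}\
\begin{enumerate}
\item For $6h\le t\le T-6h$ and $0\le\ell\le L$, record
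\begin{align*}
&\text{a \emph{forward alarm} if } \hat r_\ell(t-3h,t+1)>\hat r_\ell(t-3h,t),\\
&\text{a \emph{backward alarm} if } \hat r_\ell(t-1,t+3h)>\hat r_\ell(t,t+3h).
\end{align*}
\item Sort the alarm dates and split them into clusters at gaps longer than $8h$. Each cluster is one estimated break.
\item In each cluster, let $t_0$ be the first date and $\hat\ell$ the smallest lag with an alarm. At lag $\hat\ell$, let $\hat k^F$ be the first forward alarm and $\hat k^B$ the last backward alarm. Set a missing value to $T$.
\item Report $\hat\ell$ and
\[
\hat k=\begin{cases}\hat k^F,&\text{if }\hat r_{\hat\ell}(t_0+5h,t_0+6h)\ge \hat r_{\hat\ell}(t_0-5h,t_0-4h),\\
\min(\hat k^F,\hat k^B),&\text{otherwise.}\end{cases}
\]
\end{enumerate}
\end{algo}

A forward alarm says that an observation violates an identity obeyed by its predecessors. A backward alarm says the same of its successors. After the principal components step, the algorithm needs $O(T)$ singular value decompositions of fixed size.

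\section{Types of breakpoints}

To classify the $j$-th break, extend regime $j$ to the infinite past and regime $j+1$ to the infinite future. A \emph{path} is any sequence $(f_t)$ that solves the state equation for some values of the shocks. Its \emph{output} is $(g_t)$. Iterating (\ref{model}) defines matrices $K_t^{(\ell)}$ with
\[
Z_t^{(\ell)}=K_t^{(\ell)}(f_{t-\ell}',u_{t-\ell+1}',\dots,u_t')',\qquad \M_t^{(\ell)}=\col K_t^{(\ell)} .
\]
The state can take any value at any date, so $\M_t^{(\ell)}$ is the set of values of $Z_t^{(\ell)}$ over all paths.

Call $Z_t^{(\ell)}$ \emph{clean} if the dates $t-\ell,\dots,t$ lie in one regime $i$. Then $\M_t^{(\ell)}$ is a space $\V_i^{(\ell)}$ that depends only on that regime. Put
\[
r_i^{(\ell)}=\dim\V_i^{(\ell)},\qquad r_{j,j+1}^{(\ell)}=\dim\sum_t\M_t^{(\ell)},\qquad
d_j^{(\ell)}=r_{j,j+1}^{(\ell)}-\min\{r_j^{(\ell)},r_{j+1}^{(\ell)}\}.
\]
The sum of subspaces includes the dates at which the stacked vector straddles the break. By construction,
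\begin{equation}\label{zero}
d_j^{(\ell)}=0\iff \M_t^{(\ell)}\subset\V_j^{(\ell)}=\V_{j+1}^{(\ell)}\text{ for all }t .
\end{equation}
The \emph{order} of the break is $\ell_j=\min\{\ell:d_j^{(\ell)}>0\}$, with $\min\emptyset=\infty$.

\medskip
{\bf Type 1 (singular).} $\ell_j=0$. Since $r^{(0)}_{j,j+1}=\rank[B_j,B_{j+1}]$, this is Type 1 of DBH.

{\bf Type 2a (dynamically singular).} $1\le\ell_j<\infty$. The loading space is unchanged, but an identity involving lags appears or is violated.

{\bf Type 2b (regular).} $\ell_j=\infty$. The same identities hold before, during and after the break. A change in the variances of the shocks is of this type.

\begin{proposition}\label{p:finite}
The order is either at most $n$ or infinite. It is finite if and only if $d_j^{(n)}>0$.
\end{proposition}

\begin{example}
Let the series load on a scalar AR(1) process $w_t$ and its lag, so that $f_t=(w_t,w_{t-1})'$, $r=2$ and $q=1$. Suppose that all loadings are multiplied by $\beta\notin\{0,1\}$ after date $k$. Then
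\[
g_{2,t}-g_{1,t-1}=\begin{cases}(\beta-1)w_k,&t=k+1,\\0,&t\ne k+1.\end{cases}
\]
This rotational change reveals its date. That remains true for $\beta=-1$, although the sequence $g_tg_t'$ on which QML is based is then unaffected by the break.
\end{example}

In a general state-space model, a change may take a few periods to affect the identities. We therefore define the date at which it shows. Let $\ell=\ell_j<\infty$, drop the superscript from the spaces, and put
\[
k_j^F=\min\{t\ge k_j:\M_{t+1}\not\subset\V_j\}.
\]
If $r_{j+1}^{(\ell)}\ge r_j^{(\ell)}$, then $k_j^F$ is finite and we set $k_j^*=k_j^F$. Otherwise we set
\[
k_j^B=\max\{t:\M_t\not\subset\V_{j+1}\},\qquad k_j^*=\min(k_j^F,k_j^B).
\]
Since $\M_{k_j}=\V_j$ and $\M_t=\V_{j+1}$ for $t>k_j+\ell$, the \emph{delay} $k_j^*-k_j$ lies in $\{0,\dots,\ell\}$. It depends only on the coefficients.

The strength of the break is measured by one or two matrices, which we call its \emph{witnesses}. Let $\Pi_i$ be the orthogonal projection on $\V_i^\perp$, and define
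\[
W^F=\Pi_jK^{(\ell)}_{k_j^F+1},\qquad W^B=\Pi_{j+1}K^{(\ell)}_{k_j^B}.
\]
If $r_{j+1}^{(\ell)}\ge r_j^{(\ell)}$, the witness is $W^F$. Otherwise it is $W^B$, together with $W^F$ when $k_j^F<k_j^B$. Witnesses are nonzero.

\begin{proposition}\label{p:cases}\
\begin{enumerate}
\item[(i)] A Type 1 break has no delay. It has one witness, of rank $d_j^{(0)}$.
\item[(ii)] Let the loadings be constant, and let
\begin{equation}\label{var}
g_t=\Phi_j(g_{t-1}',\dots,g_{t-p}')'+Q_ju_t,
\end{equation}
with controllable companion form. Put
\begin{equation}\label{dvar}
d=\rank[\Phi_{j+1}-\Phi_j,\,Q_j,\,Q_{j+1}]-\min\{q_j,q_{j+1}\}.
\end{equation}
If $d=0$, the break is regular. If $d>0$, it has order $p$, no delay, and one witness, of rank $d$.
\item[(iii)] Fix a regime $j$ with $q_j<r_j$. Each of the following changes, with the other coefficients held fixed, is of Type 2a and has no delay:
\begin{itemize}
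\item $B_{j+1}=\beta B_j$, for every $\beta\notin\{0,1\}$;
\item $B_{j+1}=B_jS$, or $A_{j+1}=S$, or $D_{j+1}=SD_j$, for Lebesgue-almost every $n\times n$ matrix $S$.
\end{itemize}
\item[(iv)] If $q_j=r_j$ and $q_{j+1}=r_{j+1}$, the break is of Type 1 or Type 2b.
\end{enumerate}
\end{proposition}

Part (iv) describes the case in which the taxonomy of DBH is complete. Their simulation designs belong to it. Part (iii) shows that with fewer shocks than factors, Type 2a is the rule among rotational changes.

\section{Asymptotics of the estimators}

\subsection{Assumptions}

The integers $r,n,L,h$ are fixed. The number of breaks and the coefficients may vary with $(N,T)$. Put
\[
\nu=2n+L,\qquad \bar r=r(L+1),\qquad \delta=N^{-1/2}+T^{-1},
\]
and fix a moment order $a\ge2$.

\begin{assum}\label{a:coef}
The norms of $A_j,B_j,D_j$ are at most $C$, and $s_n([D_j,\dots,A_j^{n-1}D_j])\ge c$. For every clean vector with $\ell\le L$, the nonzero singular values of $K_t^{(\ell)}$ are at least $c$.
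\end{assum}

\begin{assum}\label{a:shock}
(i) $E\|f_t\|^a\le C$, and the eigenvalues of $G'G/T$ lie in $[c,C]$ with probability at least $1-\pi_T$.

(ii) The process $(f_t,u_t)$ is adapted to a filtration $(\F_t)_{t\ge0}$. For every $s\ge0$, every matrix $U$ with $d$ orthonormal rows, every $\F_s$-measurable vector $b$ and every $x>0$,
\[
P\big(\|U(u_{s+1}',\dots,u_{s+\nu}')'-b\|\le x\mid\F_s\big)\le Cx^d .
\]
\end{assum}

\begin{assum}\label{a:err}
The eigenvalues of $\Lambda'\Lambda/N$ lie in $[c,C]$. With $\gamma_{st}=E(e_s'e_t/N)$ and $\zeta_{st}=e_s'e_t/N-\gamma_{st}$, for all $s,t$,
\[
\sum_{s'}|\gamma_{s't}|\le C,\qquad E|\sqrt N\zeta_{st}|^a\le C,\qquad E\|N^{-1/2}\Lambda'e_t\|^a\le C .
\]
\end{assum}

Assumption~\ref{a:coef} is automatic when the regimes come from a fixed finite list. Assumption~\ref{a:err} is a standard weak dependence condition (Bai, 2003; Fan, Liao and Mincheva, 2013). It allows serial and cross-sectional correlation, and dependence between errors and factors.

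Assumption~\ref{a:shock}(ii) holds if the coordinates of the shocks are independent of each other and of the past, with uniformly bounded densities. Indeed, by the Cauchy--Binet formula $U$ has a $d\times d$ minor bounded away from zero, and one integrates over the corresponding coordinates. The assumption survives multiplication of such shocks by $\F_0$-measurable matrices with singular values bounded below. It therefore permits exogenous volatility that changes in every period.

\subsection{Asymptotic properties of the estimator}

Let $J=\{j:\ell_j\le L\}$. If $L\ge n$, this is the set of all breaks of Types 1 and 2a. For $j\in J$, choose an integer $d_j\ge1$ not exceeding the rank of any of its witnesses. Let $\Delta_j>0$ be the minimum of $s_{d_j}$ over these witnesses. The choice $d_j=1$ is always available.

\begin{theorem}\label{t:main}
Let Assumptions \ref{a:coef}--\ref{a:err} hold. Fix $\kappa>0$, let $0<\tau\le T^{-\kappa}$, and let
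\[
h\ge \nu v,\qquad\text{where } v=2\bar r+\lceil(\bar r+1)/\kappa\rceil .
\]
Suppose that every regime has at least $20h$ periods. Then Algorithm~\ref{alg} returns exactly the pairs $(\ell_j,k_j^*)$, $j\in J$, except with probability at most
\begin{equation}\label{bound}
\pi_T+CT\Big(\frac\delta\tau\Big)^a+C\tau^{\bar r}+C\sum_{j\in J}\Big(\frac{\tau}{\Delta_j}\Big)^{ad_j/(a+2d_j)} .
\end{equation}
\end{theorem}

For example, take $a=4$, $N\ge cT$, $\pi_T\to0$, $L\ge n$ and finitely many fixed breaks. With $\tau=T^{-1/8}$ the bound tends to zero. Every break of finite order listed in Proposition~\ref{p:cases} is then dated exactly, and regular breaks raise no alarm. In particular, when $q<r$ the estimator distinguishes a generic rotation of the loadings from a change in shock volatility, although both alter the covariance of the pseudo-factors.

\medskip\noindent{\bf Which breaks can be dated exactly}

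For the converse we consider one break, at $k\in[\eta T,(1-\eta)T]$ with $0<\eta<1/2$ fixed.

\begin{assum}\label{a:gauss}
(i) The coefficients $\theta=(A_j,B_j,D_j)_{j=1,2}$ are fixed, and $\rank[B_1,B_2]=r$. Each $A_j$ has spectral radius below one, and $\Psi_j(z)$ has rank $q_j$ at every complex $z$ with $|z|\le1$.

(ii) The $u_t$ are i.i.d.\ $N(0,I_n)$, and the state is stationary before the break. The errors are independent of the state process, with a law that does not depend on $(\theta,k)$.

(iii) Assumption~\ref{a:err} holds, and $T^{1/a}\delta\le T^{-2\kappa}$ for some $\kappa>0$.
\end{assum}

The rank condition on $\Psi_j(z)$ is the usual minimum-phase condition. It holds for all stable VAR factors, and generically for systems with fewer shocks than outputs (Anderson and Deistler, 2008). We call $\hat k$ \emph{point-consistent at $\theta$} if $\sup_kP_{\theta,k}(\hat k\ne k)\to0$.

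\begin{theorem}\label{t:iff}
Under Assumption~\ref{a:gauss}, an estimator that is point-consistent at $\theta$ exists if and only if
\begin{equation}\label{iff}
r_{1,2}^{(n)}>\min\{r_1^{(n)},r_2^{(n)}\}.
\end{equation}
If (\ref{iff}) fails, there is $c_\theta>0$ such that, for all $N,T,k$ and every estimator,
\[
P_{\theta,k}(\hat k\ne k)+P_{\theta,k+1}(\hat k\ne k+1)\ge c_\theta .
\]
This holds even if the estimator is given $\theta$, $\Lambda$ and the pseudo-factors.
\end{theorem}

The estimator in Theorem~\ref{t:iff} uses $\theta$ only to subtract the delay. The next result gives the full answer with unknown coefficients in the standard model, where the static factors follow a VAR(1) with $q$ shocks. Let $\Theta$ be the set of $\theta$ satisfying Assumption~\ref{a:gauss}(i) with $\rank B_j=n$ and $\rank D_j=q$ for $j=1,2$. Put
\[
\Theta^*=\big\{\theta\in\Theta:\ \rank[B_2A_2-B_1A_1,\ B_1D_1,\ B_2D_2]>q\big\}.
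\]

\begin{theorem}\label{t:max}
Let Assumption~\ref{a:gauss}(ii)--(iii) hold. Algorithm~\ref{alg}, with $L=1$, $\tau=T^{-\kappa}$ and $h$ as in Theorem~\ref{t:main}, is point-consistent at every $\theta\in\Theta^*$. No estimator is point-consistent at every point of a strictly larger subset of $\Theta$.
\end{theorem}

\begin{remark}
The minimum-phase condition is not used in Theorem~\ref{t:main}, but it cannot be dropped from the lower bound in Theorem~\ref{t:iff}. Let $w_t$ be scalar Gaussian white noise, with $g_t=w_t$ before the break and $g_t=w_t+2w_{t-1}$ after it. This break is regular. Yet $\sum_{i\ge1}(-1)^{i-1}2^{-i}g_{k+i}$ equals $g_k$ if the break is at $k$, and equals zero if it is at $k+1$.
\end{remark}

\noindent{\bf The number and the size of the breaks}

\begin{theorem}\label{t:sharp}
Let $e_t\sim N(0,I_N)$ and $u_t\sim N(0,I_n)$ be independent i.i.d.\ sequences. Let $\Lambda'\Lambda=NI_r$ and $T^\gamma\le N\le T^2$ for some $\gamma>0$. Suppose that the regimes are stable and the state is stationary in the first one. Fix $\epsilon>0$ and a sufficiently large constant $h$.
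\begin{enumerate}
\item[(i)] Let two fixed regimes alternate. Suppose either that they have the form (\ref{var}), with $d\ge1$ given by (\ref{dvar}), or that $f_t=u_t$, $\rank[B_1,B_2]=r$ and $d=r-\min\{r_1,r_2\}\ge1$. Let $2\le m\le T/(40h)-1$. Consider all configurations of $m$ dates in which regimes last at least $20h$ periods and each of the two regimes occupies at least $T/4$ periods in total.

If $m\le N^{d/2-\epsilon}$, Algorithm~\ref{alg} with suitable $L,\tau$ recovers $m$ and all dates with probability tending to one, uniformly over configurations. If $m/N^{d/2}\to\infty$, then for every estimator the worst-case probability of recovering all dates tends to zero.
\item[(ii)] Let (\ref{var}) have one break, with $Q_1=Q_2=Q$ and $\Phi_2=\Phi_1+\vartheta\,\Xi$. Here $\Phi_1,Q,\Xi$ are fixed, $\col\Xi\not\subset\col Q$ and $\vartheta\to0$.

If $\vartheta\ge N^{-1/2+\epsilon}$, Algorithm~\ref{alg} with suitable $L,\tau$ is point-consistent. If $\vartheta=O(N^{-1/2})$, no estimator is.
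\end{enumerate}
Both negative statements hold even when $m$, $\Lambda$ and the coefficients are known.
\end{theorem}

When $N\asymp T$, part (ii) gives the exact date of a break of size $T^{-1/2+\epsilon}$. The classical error rate $\vartheta^{-2}$ for a break of that size is $T^{1-2\epsilon}$.

\section{Conclusions}

Whether a break can be dated exactly depends on the linear identities among current and lagged pseudo-factors. The loading space records only the identities without lags. When there are fewer shocks than factors, the other identities allow exact dating of generic rotations and generic changes in propagation, even when breaks are frequent and volatility is unstable.

Our results assume a finite-dimensional state and a fixed number of strong pseudo-factors. For Type 2a breaks they rely on the shortage of shocks, which Proposition~\ref{p:cases}(iv) and Theorem~\ref{t:iff} show to be necessary. The bound on $h$ is conservative, and we make no claim about finite-sample performance.

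\appendix
\section{Proofs of the propositions and theorems}

\subsection*{Proof of Proposition \ref{p:finite}}

Suppose that $d_j^{(n)}=0$. For $\ell<n$, the right side of (\ref{zero}) follows by deleting coordinates. For $\ell>n$, Lemma~\ref{l:alg}(ii) shows that $\V_j^{(\ell)}$ and $\V_{j+1}^{(\ell)}$ both consist of the sequences whose stretches of length $n+1$ all lie in $\V_j^{(n)}$. Every element of $\M_t^{(\ell)}$ is such a sequence. Hence $d_j^{(\ell)}=0$ for all $\ell$, which proves both claims. \qed

\subsection*{Proof of Proposition \ref{p:cases}}

Suppose first that, at lag $\ell=\ell_j$, we have $\M_t=\V_{j+1}$ for all $t>k_j$. If the dimension does not fall, then $k_j^F=k_j$ and $\rank W^F=\dim(\V_j+\V_{j+1})-\dim\V_j$. If it falls, then $k_j^B=k_j$ and $\rank W^B=\dim(\V_j+\V_{j+1})-\dim\V_{j+1}$. In both cases there is no delay and there is one witness, of rank $d_j^{(\ell)}$. This proves (i).

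(ii) Here $f_t=(g_t',\dots,g_{t-p+1}')'$ and $q_i=\rank Q_i$. For $\ell<p$, $Z_t^{(\ell)}$ is a subvector of $f_t$ and takes all values, so $d_j^{(\ell)}=0$. At every date of regime $i$,
\[
\M_t^{(p)}=\V_i^{(p)}=\{(\Phi_if+Q_iu,\ f):f,u\in\R^n\}.
\]
This space has dimension $n+q_i$. The sum of the two spaces has dimension $n+\rank[\Phi_{j+1}-\Phi_j,Q_j,Q_{j+1}]$. Thus $d_j^{(p)}=d$. If $d>0$, the first paragraph applies. If $d=0$, the two regimes have the same paths, and the break is regular.

(iii) Let $V=\col B_j$. Since $q_j<r_j$, some nonzero polynomial row with coefficients in $V$ annihilates $\Psi_j$. By Lemma~\ref{l:alg}(i), there is a smallest $\ell_0$ with $\V_j^{(\ell_0)}\ne V^{\ell_0+1}$, and $\ell_0\ge1$. Choose a nontrivial identity $\sum_{i=0}^{\ell_0}c_i'g_{t-i}=0$ of regime $j$ with all $c_i\in V$. Minimality gives $c_0\ne0$, and hence $c_0'B_j\ne0$.

In each family, all outputs lie in $V$. For $\ell<\ell_0$, the equality $\V_{j+1}^{(\ell)}=V^{\ell+1}$ is a full-rank condition on a matrix that is polynomial in $S$. It holds at the value of $S$ that gives no change, and so for almost every $S$. The same is true of controllability. Both properties also hold under rescaling. Therefore $d_j^{(\ell)}=0$ for $\ell<\ell_0$.

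Comparing a path with its continuation under regime $j$ shows that, at $t=k_j+1$,
\[
\sum_ic_i'g_{t-i}=c_0'\big(B_{j+1}[A_{j+1},D_{j+1}]-B_j[A_j,D_j]\big)(f_{t-1}',u_t')' .
\]
Recall that $c_0'B_j\ne0$, $D_j\ne0$ and $[A_j,D_j]$ has full row rank. The coefficient on the right is thus nonzero for every $\beta\ne1$, and for almost every $S$ in each family. Hence $\ell_j=\ell_0$ and $k_j^F=k_j$.

(iv) If $q_i=r_i$, a polynomial row annihilates $\Psi_i$ only if it annihilates $B_i$. By Lemma~\ref{l:alg}(i), $\V_i^{(\ell)}=(\col B_i)^{\ell+1}$. If the two loading spaces agree, (\ref{zero}) holds for all $\ell$. \qed

\subsection*{Proof of Theorem \ref{t:main}}

We may assume that $T$ exceeds any given constant, since otherwise (\ref{bound}) exceeds one for large $C$. A \emph{clean block} is a matrix $Y$ of $h$ consecutive clean vectors $Z_t^{(\ell)}$ from one regime $i$. Its columns lie in $\V_i^{(\ell)}$.

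\medskip\noindent\emph{Step 1: a good event.}
Apply Lemma~\ref{l:pca} with $\varepsilon=c_1\tau$. On its event, $\hat Z_t^{(\ell)}$ differs from $(I\otimes H)Z_t^{(\ell)}$ by at most $C\varepsilon$. Choose $c_1$ so small that the error in any matrix of at most $3h+1$ columns has norm at most $\tau$. For such a matrix $Y=[Z_{s+1}^{(\ell)},\dots,Z_t^{(\ell)}]$, Weyl's inequality gives a constant $C_1$ with
\begin{equation}\label{ranks}
\hat r_\ell(s,t)\le\rank Y,\qquad \hat r_\ell(s,t)\ge i\ \text{ whenever }s_i(Y)>C_1\tau .
\end{equation}
Adding columns does not decrease singular values, so the last condition can be checked on a subset of the columns.

On the same event, every clean block has norm at most $CT$. By Lemma~\ref{l:block} and a union bound, the probability that this event occurs and some clean block has $s_{r_i^{(\ell)}}(Y)\le C_1\tau$, with $r_i^{(\ell)}\ge1$, is at most
\[
CT^{\bar r+1}\tau^{v-\bar r}\le C\tau^{\bar r}.
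\]
Exclude this possibility and call the remaining event $\mathcal E$. Its complement accounts for the first three terms of (\ref{bound}). By (\ref{ranks}), the following holds on $\mathcal E$.
\begin{quote}
$(*)$ If a window contains a clean block of regime $i$, and all its columns lie in $\V_i^{(\ell)}$, then its estimated rank is $r_i^{(\ell)}$.
\end{quote}

\noindent\emph{Step 2: the alarms determine the output.}
Work on $\mathcal E$. The dates used by one alarm test straddle at most one break, and if they straddle $k_j$ then $|t-k_j|\le4h$. The smaller window in the test has $3h$ columns, of which at most $L\le h$ are not clean. It therefore contains a clean block. If no break is straddled, or if the straddled break has $d_j^{(\ell)}=0$, then (\ref{zero}) and $(*)$ show that there is no alarm.

Thus every alarm lies within $4h$ of some $k_j$ with $j\in J$, and has lag at least $\ell_j$. Alarms near the same break are at most $8h$ apart. Alarms near different breaks are at least $12h$ apart.

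Fix $j\in J$ and $\ell=\ell_j$. Say that $W^F$ \emph{fires} if there is a forward alarm at $(k_j^F,\ell)$, and that $W^B$ fires if there is a backward alarm at $(k_j^B,\ell)$. Suppose that all witnesses of the break fire. Then it produces one cluster, with $\hat\ell=\ell$. The two windows in step 4 of the algorithm are clean blocks of regimes $j+1$ and $j$, so the correct branch is chosen.

There is no forward alarm in the cluster at lag $\ell$ for $t<\min(k_j^F,k_j+2h+1)$. Indeed, all columns used then lie in $\V_j$, and the first $h$ form a clean block. If the dimension does not fall, this gives $\hat k=k_j^F=k_j^*$.

If the dimension falls, there is likewise no backward alarm in the cluster at lag $\ell$ for $t>k_j^B$. Hence $\hat k^B=k_j^B\le k_j+L$. When $k_j^F<k_j^B$ we have $\hat k^F=k_j^F$, and otherwise $\hat k^F\ge k_j^B$. Again $\hat k=k_j^*$.

\medskip\noindent\emph{Step 3: the witnesses fire.}
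For $W^F$, let $\V=\V_j$ and $z=Z_{k_j^F+1}$, and let $Y$ be the clean block with indices in $(k_j^F-3h,k_j^F-2h]$. For $W^B$, let $\V=\V_{j+1}$ and $z=Z_{k_j^B}$, and let $Y$ be the clean block with indices in $(k_j^B+2h,k_j^B+3h]$. Put
\[
\rho=\dim\V,\qquad \xi=\operatorname{dist}(z,\V),\qquad \sigma=\min\{1,s_\rho(Y)\},
\]
with $\sigma=1$ if $\rho=0$. Lemmas~\ref{l:ball} and~\ref{l:block} show that $\xi,\sigma>0$ almost surely. The smaller window of the test has all its columns in $\V$, and the larger one contains $[Y,z]$. By (\ref{ranks}), the witness fires on $\mathcal E$ if $s_{\rho+1}([Y,z])>C_1\tau$.

Let $R>1$ and suppose that $\|Y\|,\|z\|\le R$. Write a unit vector of $\V+\R z$ as $b=b_0+\beta b_1$, where $b_0\in\V$ and $b_1$ is a unit vector orthogonal to $\V$. Put $s=\|[Y,z]'b\|$. Then $\|b_0\|\le s/\sigma$ and $|\beta|\xi\le s+Rs/\sigma$. Consequently $1\le\|b_0\|+|\beta|\le3Rs/(\sigma\xi)$, and so
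\[
s_{\rho+1}([Y,z])\ge\frac{\sigma\xi}{3R}.
\]
Failure to fire therefore requires $\sigma\xi\le CR\tau$.

The indices of $Y$ and $z$ are more than $2h\ge\nu$ apart. Apply Lemmas~\ref{l:ball} and~\ref{l:block}, conditioning the later of the two objects on the earlier one. With $d=d_j$, $x>0$ and $0<y<1$, this gives
\[
P(\xi\le x)\le C(x/\Delta_j)^d,\qquad
P(\xi\le x,\ \sigma\le y,\ \|Y\|\le R)\le C(x/\Delta_j)^dR^{\bar r}y^{v-\bar r}.
\]
Split according to whether $R\sigma>1$ or $R\sigma\in(2^{-i-1},2^{-i}]$ for some $i\ge0$. Since $v\ge2\bar r+1$ and $d\le\bar r$,
\[
P(\sigma\xi\le CR\tau,\ \|Y\|\le R)
\le C\Big(\frac{R^2\tau}{\Delta_j}\Big)^d\Big(1+R^{2\bar r-v}\sum_{i\ge0}2^{-i(v-\bar r-d)}\Big)
\le C\Big(\frac{R^2\tau}{\Delta_j}\Big)^d .
\]
Markov's inequality gives $P(\max\{\|Y\|,\|z\|\}>R)\le CR^{-a}$. If $\Delta_j>\tau$, take $R=(\Delta_j/\tau)^{d/(a+2d)}$. Both terms are then at most $C(\tau/\Delta_j)^{ad/(a+2d)}$. If $\Delta_j\le\tau$, this bound is trivial. Summing over the witnesses proves (\ref{bound}). \qed

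\subsection*{Proof of Theorem \ref{t:iff}}

\emph{Sufficiency.} Assumptions \ref{a:coef} and \ref{a:shock} hold uniformly in $k$, with $\pi_T\to0$. Indeed, $E(G'G/T)$ has eigenvalues bounded away from zero and infinity, and the entries of $G'G/T$ have variance $O(1/T)$. Apply Theorem~\ref{t:main} with $L=n$ and $\tau=T^{-\kappa}$, and subtract the delay from the reported date.

\medskip\emph{Necessity.} Suppose that (\ref{iff}) fails. Let $P_0$ and $P_1$ be the laws of the two-sided sequence $(g_t)_{t\in\mathbb Z}$ with the break at $0$ and at $1$. We show that they are equivalent. Then $c_\theta=1-\mathrm{TV}(P_0,P_1)>0$. The data under $k$ and under $k+1$ are obtained from these laws by the same operations: shifting time, truncating, applying $\Lambda$ and adding independent errors. The stated bound follows.

By Proposition~\ref{p:finite}, (\ref{zero}) holds for every $\ell$. By Lemma~\ref{l:alg}(i), any polynomial row that annihilates $\Psi_1$ or $\Psi_2$ therefore defines an identity that holds at all dates on every path, wherever the break lies.

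Fix a past up to date $0$, and take any
\[
\phi\in A_2f_0+\col D_2,\qquad \tilde\phi\in A_1f_0+\col D_1 .
\]
These are the possible values of $f_1$ with the break at $0$ and at $1$, respectively. Continue both paths with zero shocks. The difference of their outputs vanishes for $t\le0$. From $t=1$ onward it has generating function
\[
y(z)=B_2\phi-B_1\tilde\phi+zB_2(I-A_2z)^{-1}A_2(\phi-\tilde\phi).
\]
Every polynomial row that annihilates $\Psi_1$ or $\Psi_2$ thus annihilates $y$. By Lemma~\ref{l:div}, $y=\Psi_iw_i$ for $i=1,2$, where $w_i$ is rational with no poles in the closed unit disc.

Setting $z=0$ shows that $B_2\phi-B_1\tilde\phi$ lies in both $\col(B_1D_1)$ and $\col(B_2D_2)$. As $\phi$ and $\tilde\phi$ are arbitrary,
\[
B_2A_2f_0+\col(B_2D_2)=B_1A_1f_0+\col(B_1D_1).
\]
Given $(f_t)_{t\le0}$, the two conditional laws of $g_1$ are therefore Gaussian with the same affine support. Hence they are equivalent.

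Now suppose that $B_2\phi=B_1\tilde\phi$. Applying Lemma~\ref{l:div} to $y(z)/z$ gives
\[
B_2(I-A_2z)^{-1}A_2(\phi-\tilde\phi)=\Psi_2(z)w(z),
\]
where the Taylor coefficients of $w$ are square summable. So replacing $f_1=\tilde\phi$ by $f_1=\phi$ has the same effect on $(g_t)_{t\ge2}$ as adding a square-summable sequence to $(u_t)_{t\ge2}$. By the Cameron--Martin theorem, such a shift of an i.i.d.\ standard Gaussian sequence yields an equivalent law.

Given $(f_t)_{t\le0}$ and $g_1$, the two conditional laws of $(g_t)_{t\ge2}$ are thus mixtures of mutually equivalent laws, and so are equivalent. The past has the same law in both cases. Hence $P_0$ and $P_1$ are equivalent. \qed

\subsection*{Proof of Theorem \ref{t:max}}

Let $\theta\in\Theta^*$. If the break has order $0$, it has no delay. Otherwise note that
\begin{align*}
\V_1^{(1)}&=\{(B_1A_1f+B_1D_1u,\ B_1f):f,u\in\R^n\},\\
\M_{k+1}^{(1)}&=\{(B_2A_2f+B_2D_2u,\ B_1f):f,u\in\R^n\}.
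\end{align*}
Since $B_1$ is injective, the definition of $\Theta^*$ says that the second space is not contained in the first. The break then has order $1$ and no delay. Theorem~\ref{t:main} applies as in the preceding proof.

Let $\theta\in\Theta\setminus\Theta^*$. Then $\col(B_1D_1)=\col(B_2D_2)$, and this space contains $\col(B_2A_2-B_1A_1)$. As $\col B_i=\col[B_iA_i,B_iD_i]$, the loading spaces agree. Hence $r=n$ and $B_2=B_1S$ with $S$ invertible. Define $\theta'\in\Theta$ by keeping the first regime and replacing the second by $(SA_2S^{-1},B_1,SD_2)$.

Under both $(\theta,k)$ and $(\theta',k+1)$, the process $g_t$ is Markov. The two laws agree up to date $k$, and the transition kernels agree from date $k+2$ onward. At date $k+1$ the kernels are Gaussian with the same affine support. The two-sided laws are therefore equivalent, which we write as $(\theta,k)\sim(\theta',k+1)$. Their total variation distance is a constant below one.

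If $\theta'\in\Theta^*$, an estimator that is point-consistent on $\Theta^*$ cannot be so at $\theta$. If $\theta'\notin\Theta^*$, apply the same construction to $\theta'$, which it leaves unchanged. This gives
\[
(\theta,k)\sim(\theta',k+1)\sim(\theta',k+2)\sim(\theta,k+1),
\]
and no estimator is point-consistent at $\theta$. \qed

\subsection*{Proof of Theorem \ref{t:sharp}}

\emph{Upper bounds.} Take $L=p$, or $L=0$ when $f_t=u_t$. Take $\tau=N^{-1/2+\epsilon'}$ with $0<\epsilon'\le1/4$, so that $\kappa=\gamma/4$ is admissible. Let $h$ satisfy the condition of Theorem~\ref{t:main} and be so large that $\|A_i^s\|\le1/2$ for $s\ge20h$.

Products of consecutive transition matrices then decay geometrically, uniformly over configurations. Thus $f_t$ has bounded moments of all orders, and the entries of $G'G/T$ have variance $O(1/T)$. Controllability, together with the occupation condition in (i), bounds $E(G'G/T)$ below. So $\pi_T\to0$, and $a$ may be arbitrarily large. Since $\delta\le2N^{-1/2}$, the first three terms of (\ref{bound}) tend to zero when $a\epsilon'\gamma>1$.

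In (i), Proposition~\ref{p:cases} allows $d_j=d$ and $\Delta_j\ge c$, with no delay. The last term of (\ref{bound}) is at most $Cm\tau^{ad/(a+2d)}$. It tends to zero for small $\epsilon'$ and large $a$.

In (ii), the ranks of the clean matrices $K_t^{(\ell)}$, $\ell\le p$, do not depend on small $\vartheta$. Assumption~\ref{a:coef} therefore holds by continuity. Choose $b\perp\col Q$ with $b'\Xi\ne0$. The fixed row $b'[I,-\Phi_1]$ annihilates $\V_1^{(p)}$ and maps $Z_{k+1}^{(p)}$ to $\vartheta b'\Xi f_k$. Hence $s_1(W^F)\ge c\vartheta$. It suffices to take $d_1=1$ and $\epsilon'<\epsilon$.

\medskip\emph{Reduction for the lower bounds.} Put $\sigma=N^{-1/2}$. The statistics $\Lambda'x_t/N$ are sufficient, and equal $g_t$ plus independent $N(0,\sigma^2I_r)$ noise. In model (\ref{var}), $g_t$ is a subvector of $f_t$. We may therefore give the statistician the more informative data $y_t=f_t+\sigma\xi_t$, with $\xi_t$ i.i.d.\ $N(0,I_n)$.

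\medskip\emph{Lower bound in (i).} Consider (\ref{var}) first. Let $t_j=j\lfloor T/(m+1)\rfloor$ and $k_j=t_j+\omega_j$, where the $\omega_j$ are independent and uniform on $\{0,1\}$. All these configurations are admissible. Reveal $f_t$ at every date outside the intervals $(t_j-n,t_j+n]$. By the Markov property, $\omega_j$ enters the likelihood only through the conditional law of
\[
O_j=(y_{t_j-n+1},\dots,y_{t_j+n},f_{t_j+n+1})\quad\text{given }f_{t_j-n}=f .
\]
We claim that, for $\|f\|\le R$, the two conditional laws both dominate $\alpha=c_R\sigma^d$ times a common probability measure.

Let $\mathcal S_\omega$ be the space of state paths on these $2n+1$ dates that start from $f=0$, when $\omega_j=\omega$. Put $\mathcal S=\mathcal S_0\cap\mathcal S_1$. A path in $\mathcal S_\omega$ lies in $\mathcal S$ exactly when $(g_{t_j+1},f_{t_j})\in\V_1^{(p)}\cap\V_2^{(p)}$. This intersection has codimension at most $d$ in each $\V_i^{(p)}$. So $\mathcal S$ has codimension at most $d$ in $\mathcal S_\omega$.

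Using only the last $n$ shocks, paths in $\mathcal S$ reach every terminal state. We can therefore write $\mathcal S_\omega=\mathcal S\oplus\mathcal S_\omega'$, where the paths in $\mathcal S'_\omega$ end at zero. Let $\bar p(f)$ be a path, linear in $f$, that steers $f$ to zero by date $t_j$ and stays there. It is feasible for both values of $\omega$.

The random path is $\bar p(f)+U+U'$, where $(U,U')$ has a nondegenerate Gaussian law on $\mathcal S\times\mathcal S'_\omega$. Its covariance is fixed and its mean is linear in $f$. For $\|f\|\le R$, its density is thus bounded below on the product of the unit balls. View $U'$ as an element of $\R^{2n^2}$ by dropping its zero terminal state, and let $\xi$ collect the noise in the block. Then
\[
O_j=\bar p(f)+U+(U'+\sigma\xi,\,0).
\]
Integrating over $\|U'\|\le\sigma$ shows that $(U,U'+\sigma\xi)$ has density at least $c\sigma^{d-2n^2}$ on the product of the unit ball of $\mathcal S$ and the ball of radius $\sigma$ in $\R^{2n^2}$. Neither this set nor the map to $O_j$ depends on $\omega$. The claim follows.

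The posterior law of $(\omega_1,\dots,\omega_m)$ is a product. The best average probability of recovering all dates is therefore $E\prod_jp_j$, where $p_j$ is the larger of the two posterior probabilities for $\omega_j$. Let $I_j=1\{\|f_{t_j-n}\|\le R\}$. By the claim, the conditional mean of $p_j$ given the data up to $t_j-n$ is at most $(1-\alpha/2)^{I_j}$. Hence
\[
E\prod_jp_j(1-\alpha/2)^{-I_j}\le1 .
\]
Markov's inequality gives $P(\sum_jI_j<m/2)\le C/R^2$. It follows that
\[
E\prod_jp_j\le C/R^2+\big(1-c_RN^{-d/2}/2\big)^{m/2}.
\]
Let $m/N^{d/2}\to\infty$, and then let $R\to\infty$.

When $f_t=u_t$, the observations are independent over time and $\omega_j$ affects only date $t_j+1$. Take $\mathcal S=\col B_1\cap\col B_2$, which has codimension at most $d$ in each $\col B_i$. The same density calculation in $\R^r$ gives a common component of mass $c\sigma^d$. The success probability is then at most $(1-c\sigma^d/2)^m$, which tends to zero.

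\medskip\emph{Lower bound in (ii).} Condition on the states and observations up to date $k$. Moving the break from $k+1$ to $k$ adds $b=(A_2-A_1)f_k$ to $f_{k+1}$. By controllability, a shift of $(u_{k+2},\dots,u_{k+n+1})$ of norm at most $C\|b\|$ removes its effect on the state from date $k+n+1$ onward. A shift of $(\xi_{k+1},\dots,\xi_{k+n})$ of norm at most $C\|b\|/\sigma$ removes its effect on the remaining observations.

The two conditional laws are thus images, under one map, of Gaussian vectors with identity covariance whose means differ by at most $C\sqrt N\|b\|$. The Kullback--Leibler divergence between the two experiments is at most $CN\vartheta^2$. By the inequality $1-\mathrm{TV}\ge\frac12e^{-\mathrm{KL}}$ (Tsybakov, 2009, Lemma 2.6), the two error probabilities sum to at least $\frac12\exp(-CN\vartheta^2)$. \qed

\section{Technical lemmas}

The first two lemmas are versions of standard facts in linear systems theory; see Willems (1986) for the trajectory viewpoint. The third is a uniform version of the expansion of Bai (2003), in the spirit of Fan, Liao and Mincheva (2013). We prove the forms that we need.

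\begin{lemma}\label{l:alg}
Fix a controllable regime $(A,B,D)$.

(i) The identity $\sum_{i=0}^\ell c_i'g_{t-i}=0$ holds on $\V^{(\ell)}$ if and only if $c(z)\Psi(z)=0$, where $c(z)=\sum_ic_i'z^i$.

(ii) For $\ell\ge n$, a sequence of length $\ell+1$ lies in $\V^{(\ell)}$ if and only if each of its stretches of length $n+1$ lies in $\V^{(n)}$.
\end{lemma}

\begin{proof}
(i) By controllability, every finite stretch of a path is also a stretch of a path that vanishes in the remote past. Up to a time shift, the outputs of such paths are the power series $\Psi(z)u(z)$ with $u$ arbitrary. The identity holds for all of them exactly when $c\Psi=0$.

(ii) Necessity is clear. Let $\mathcal U_i$ be the set of terminal states of paths whose last $i$ outputs vanish. These spaces decrease, with $\mathcal U_0=\R^n$ and $\mathcal U_{i+1}=(A\,\mathcal U_i+\col D)\cap\ker B$. Hence $\mathcal U_i=\mathcal U_n$ for all $i\ge n$.

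We use induction on the length. Suppose that one path produces the given sequence on $[s,t-1]$, where $t-s\ge n$, and another produces it on $[t-n,t]$. The difference of their states at $t-1$ lies in $\mathcal U_n=\mathcal U_{t-s}$. We can therefore add to the first path a path with zero output on $[s,t-1]$ so that the two states agree at $t-1$. Continuing along the second path produces the sequence on $[s,t]$.
\end{proof}

\begin{lemma}\label{l:div}
Let $\mathcal O$ be the ring of real rational functions without poles in $|z|\le1$. Let $\Psi$ be a matrix over $\mathcal O$ with rank $q$ at every $|z|\le1$, and let $y$ be a vector over $\mathcal O$. If every polynomial row that annihilates $\Psi$ annihilates $y$, then $y=\Psi w$ for some $w$ over $\mathcal O$.
\end{lemma}

\begin{proof}
The ring $\mathcal O$ is a localization of $\R[z]$, and so is a principal ideal domain. The Smith form gives $\Psi=U\operatorname{diag}(S,0)V$, with $U,V$ invertible over $\mathcal O$ and $S$ diagonal of size $q$. By the rank condition, the diagonal entries of $S$ have no zeros in the disc, so $S$ is invertible over $\mathcal O$. The rows of $U^{-1}$ after the $q$-th annihilate $\Psi$. After clearing denominators, we see that they annihilate $y$. Hence $w=V^{-1}\operatorname{diag}(S^{-1},0)U^{-1}y$ is a solution.
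\end{proof}

\begin{lemma}\label{l:pca}
Let Assumptions \ref{a:coef}--\ref{a:err} hold, with $T$ large and $\varepsilon$ small. With probability at least $1-\pi_T-CT(\delta/\varepsilon)^a$, we have $\max_t\|g_t\|\le T\varepsilon$, and there is a matrix $H$ with singular values in $[c,C]$ such that $\max_t\|\hat g_t-Hg_t\|\le C\varepsilon$.
\end{lemma}

\begin{proof}
By the inequalities of Markov and Jensen, with the stated probability the eigenvalues of $G'G/T$ lie in $[c,C]$ and, for all $t$,
\[
\|g_t\|\le T\varepsilon,\qquad \|\Lambda'e_t\|/N\le\varepsilon,\qquad T^{-1}\sum_s\zeta_{st}^2\le\varepsilon^2 .
\]
On this event $\|E\|^2/(NT)\le C/T+\varepsilon$. By Weyl's inequality, the diagonal matrix $V$ of the first $r$ eigenvalues of $XX'/(NT)$ has its diagonal entries in $[c,C]$.

Put $H=V^{-1}\hat G'X\Lambda/(NT)$, so that $\|H\|\le C$. The eigenvector equation $\hat g_t=V^{-1}\hat G'Xx_t/(NT)$ gives
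\[
\hat g_t-Hg_t=V^{-1}\Big(\frac{\hat G'G}{T}\,\frac{\Lambda'e_t}{N}+\frac1T\sum_s\hat g_s\zeta_{st}+\frac1T\sum_s\hat g_s\gamma_{st}\Big).
\]
Let $\mu=\max_t\|\hat g_t-Hg_t\|$. Since $\hat G'\hat G=TI$, the first two terms have norm at most $C\varepsilon$. The third has norm at most $C(T\varepsilon+\mu)/T$. Hence $\mu\le C\varepsilon$ for large $T$. Finally, $s_r(GH'/\sqrt T)\ge1-\mu$ and $\|G\|\le C\sqrt T$, so $s_r(H)\ge c$.
\end{proof}

In the last two lemmas, the hypotheses of Theorem~\ref{t:main} are in force and $\ell\le L$.

\begin{lemma}\label{l:ball}
Let $t\ge\nu$, and let $\Pi$ be a deterministic matrix with $s_d(\Pi K_t^{(\ell)})\ge\Delta>0$. Then
\[
P\big(\|\Pi Z_t^{(\ell)}\|\le x\mid\F_{t-\nu}\big)\le C(x/\Delta)^d .
\]
\end{lemma}

\begin{proof}
The controllability matrix of regime $j$ is $[A_j,D_j]$ times a bounded matrix, so $s_n([A_j,D_j])\ge c$. The last $2n$ dates up to $t-\ell$ include $n$ consecutive dates of one regime. At the end of that stretch, the matrix $\Gamma$ mapping the shocks after date $t-\nu$ to the state has $s_n(\Gamma)\ge c$. Each later step replaces $\Gamma$ by $[A_j\Gamma,D_j]$, and
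\[
s_n([A_j\Gamma,D_j])\ge s_n([A_j,D_j])\min\{1,s_n(\Gamma)\}.
\]
It follows that $(f_{t-\ell}',u_{t-\ell+1}',\dots,u_t')'=b+\tilde\Gamma\bar u$. Here $b$ is $\F_{t-\nu}$-measurable, $\bar u=(u_{t-\nu+1}',\dots,u_t')'$, and $\tilde\Gamma$ has full row rank with singular values at least $c$. Thus $s_d(\Pi K_t^{(\ell)}\tilde\Gamma)\ge c\Delta$.

Let the rows of $U$ be the first $d$ right singular vectors of this matrix. Then $\|\Pi Z_t^{(\ell)}\|\ge c\Delta\|U\bar u-\tilde b\|$ for an $\F_{t-\nu}$-measurable $\tilde b$. Assumption~\ref{a:shock}(ii) completes the proof.
\end{proof}

\begin{lemma}\label{l:block}
Let $Y=[Z_{s+1}^{(\ell)},\dots,Z_{s+h}^{(\ell)}]$ be a clean block of regime $i$, with $\rho=r_i^{(\ell)}\ge1$. For $0<y\le1\le R$,
\[
P\big(s_\rho(Y)\le y,\ \|Y\|\le R\mid\F_s\big)\le CR^{\bar r}y^{v-\bar r}.
\]
\end{lemma}

\begin{proof}
We use the usual net argument. The unit sphere of $\V_i^{(\ell)}$ has a $(y/R)$-net with at most $(3R/y)^{\bar r}$ points. On the event in question, some point $b$ of the net has $\|Y'b\|\le2y$. By Assumption~\ref{a:coef}, $\|b'K_t^{(\ell)}\|\ge c$ for every column of the block. Apply Lemma~\ref{l:ball} with $\Pi=b'$ successively at $t=s+v\nu,\dots,s+2\nu,s+\nu$. This gives $P(\|Y'b\|\le2y\mid\F_s)\le(Cy)^v$. A union bound over the net completes the proof.
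\end{proof}

\section*{References}
\small
\begin{list}{}{\leftmargin1.5em\itemindent-1.5em\itemsep0pt}
\item Anderson, B. D. O. and Deistler, M. (2008). Properties of zero-free transfer function matrices. \emph{SICE Journal of Control, Measurement, and System Integration} 1.
\item Avarucci, M., Cavicchioli, M., Forni, M. and Zaffaroni, P. (2026). Frequency-band estimation of the number of factors. \emph{Journal of the American Statistical Association}, doi:10.1080/01621459.2025.2571246.
\item Bai, J. (2003). Inferential theory for factor models of large dimensions. \emph{Econometrica} 71.
\item Bai, J., Han, X. and Shi, Y. (2020). Estimation and inference of change points in high-dimensional factor models. \emph{Journal of Econometrics} 219.
\item Bai, J. and Ng, S. (2002). Determining the number of factors in approximate factor models. \emph{Econometrica} 70.
\item Bai, J. and Ng, S. (2007). Determining the number of primitive shocks in factor models. \emph{Journal of Business \& Economic Statistics} 25.
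\item Baltagi, B. H., Kao, C. and Wang, F. (2021). Estimating and testing high dimensional factor models with multiple structural changes. \emph{Journal of Econometrics} 220.
\item Barigozzi, M., Cho, H. and Fryzlewicz, P. (2018). Simultaneous multiple change-point and factor analysis for high-dimensional time series. \emph{Journal of Econometrics} 206.
\item Cho, H., Maeng, H., Eckley, I. A. and Fearnhead, P. (2024). High-dimensional time series segmentation via factor-adjusted vector autoregressive modeling. \emph{Journal of the American Statistical Association} 119.
\item Chow, E. Y. and Willsky, A. S. (1984). Analytical redundancy and the design of robust failure detection systems. \emph{IEEE Transactions on Automatic Control} 29.
\item Duan, J., Bai, J. and Han, X. (2023). Quasi-maximum likelihood estimation of break point in high-dimensional factor models. \emph{Journal of Econometrics} 233.
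\item Duan, J., Bai, J. and Han, X. (2025). Taxonomy and estimation of multiple breakpoints in high-dimensional factor models. arXiv:2503.06645.
\item Elhamifar, E., Petreczky, M. and Vidal, R. (2009). Rank tests for the observability of discrete-time jump linear systems with inputs. \emph{American Control Conference}.
\item Fan, J., Liao, Y. and Mincheva, M. (2013). Large covariance estimation by thresholding principal orthogonal complements. \emph{Journal of the Royal Statistical Society B} 75.
\item Forni, M., Giannone, D., Lippi, M. and Reichlin, L. (2009). Opening the black box: structural factor models with large cross sections. \emph{Econometric Theory} 25.
\item Gurdogan, H. and Menz, G. (2026). A sharp signal-to-noise threshold for quasi-maximum likelihood breakpoint estimation. arXiv:2609.12271.
\item Hakem, A., Cocquempot, V. and Pekpe, K. M. (2016). Switching time estimation and active mode recognition using a data projection method. \emph{International Journal of Applied Mathematics and Computer Science} 26.
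\item Jia, L., Hu, S. and Gao, Z. (2026). Structural change detection in high-dimensional transformed factor models via canonical correlation analysis. arXiv:2606.01553.
\item Larsen, K. B. (2026). Breakpoint detection in state-space models. arXiv:2612.07424.
\item Ma, S. and Su, L. (2018). Estimation of large dimensional factor models with an unknown number of breaks. \emph{Journal of Econometrics} 207.
\item Qu, Z. and Perron, P. (2007). Estimating and testing structural changes in multivariate regressions. \emph{Econometrica} 75.
\item Tsybakov, A. B. (2009). \emph{Introduction to Nonparametric Estimation}. Springer.
\item Vidal, R., Chiuso, A. and Soatto, S. (2002). Observability and identifiability of jump linear systems. \emph{IEEE Conference on Decision and Control}.
\item Willems, J. C. (1986). From time series to linear system, Part I. \emph{Automatica} 22.
\end{list}

\end{document}
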